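# Variance-Constrained Reinforcement Learning: A Hamilton–Jacobi Approach

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the best long-run average reward that a learning algorithm can earn in an unknown Markov decision process (MDP) when the variance of its $n$-step return must be at most $bn$ on every model in a given class. The answer is the largest solution of an eikonal equation on the space of models. Its Hamiltonian is the smallest Cramér–Rao bound among the state–action frequencies that earn a prescribed reward. A single algorithm, run along one trajectory, attains this value on all models at once, with finite sample guarantees. The result covers compact convex classes of communicating MDPs with a common support in which not all policies earn the same average reward.

When the randomness is exogenous, as in portfolio selection, the optimum is a distributionally robust value with a Fisher–Rao penalty. We also settle two other versions of the problem. Over stationary policies, the optimum under an asymptotic variance constraint is NP-hard to approximate, even with bounded mixing time. If the constraint is imposed on a learner only in the limit, one model at a time, it costs arbitrarily little.

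## 1 Introduction

Consider an agent that controls a finite MDP with an unknown transition kernel $P$, and let
$$R_n:=\sum_{t=0}^{n-1}r(S_t,A_t)$$
be its return. Under a stationary policy $\mu$ that induces an ergodic chain, $\mathbb E[R_n]/n$ converges to the average reward $J_\mu$, and $\operatorname{Var}(R_n)/n$ converges to the asymptotic variance $\kappa_\mu$. Agrawal, Prashanth and Maguluri [1] argue that $\kappa_\mu$ is the appropriate risk measure for average reward reinforcement learning (RL), because it is the variance of the quantity whose mean is being maximized. They show how to estimate it for a fixed policy. They leave open the control problem that motivates the estimator: maximize the average reward subject to an asymptotic variance constraint, with finite sample guarantees [1, Section 6].

An agent that learns while it acts differs from a stationary policy in two ways. It can react to the reward already collected, which lowers the variance. Its behavior also depends on an estimate of $P$, which raises the variance. The second effect does not disappear with time: an estimation error of order $n^{-1/2}$, acted on for $n$ steps, moves the return by order $\sqrt n$.

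We therefore put the constraint on the return that the agent actually receives. Given a class $\Theta$ known to contain $P$, the problem is
$$\text{maximize }\ \mathbb E_P[R_n]\qquad\text{subject to}\qquad \operatorname{Var}_{P'}(R_n)\le bn\ \text{ for all }P'\in\Theta, \tag{1}$$
over all learning algorithms. There is a different objective for each $P$, so it is not clear in advance that a best algorithm exists. We show that, to leading order in $n$, one does, and we find its value.

### 1.1 Contributions

1. We characterize the reward profiles $P\mapsto\lim_n\mathbb E_P[R_n]/n$ that can be achieved within a variance budget. They are exactly the subsolutions of a Hamilton–Jacobi equation on $\Theta$. There is a largest one, $W_b$, and it solves the equation (Theorem 2.1).

2. We give an algorithm that achieves any such profile. It uses one trajectory and does not need the horizon (Theorem 3.2). For every strictly feasible budget, the value of (1) is $nW_b(P)+O(n^{9/10})$, and no algorithm exceeds $nW_b(P)$ by more than a constant (Theorem 3.3).

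3. For exogenous randomness we solve the equation in closed form (Corollary 4.1). An example shows that every learner whose reward converges to that of the best feasible stationary policy can be forced to violate the budget.

4. We show that the stationary version of the problem is NP-hard to approximate (Theorem 5.1). We also show that a model-by-model asymptotic constraint can be met with zero variance and an arbitrarily small loss of reward (Proposition 5.2).

### 1.2 Related Literature

To our knowledge, the value of (1) has not been determined before. Table 1 places it among the formulations studied earlier.

**Table 1.** Mean–variance formulations for MDPs.

| Risk measure | Policies | Model | Result |
|---|---|---|---|
| Per-step variance | Stationary | Known / unknown | Exact solution [6] / local convergence [15] |
| Asymptotic variance | Average-optimal | Known | Minimal variance [9, 12] |
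| Finite-horizon variance | Markov or general | Known | Hardness and algorithms [13, 21] |
| Asymptotic variance | One fixed policy | Unknown | Estimation [1] |
| Variance of the learner's return | General | Unknown | Exact first-order optimum (this work) |

**Variance in MDPs.** The per-step variance of [6, 15] ignores correlations across time. Mandl [12] and Hernández-Lerma et al. [9] use the asymptotic variance to break ties among average-optimal policies. The closest work on control is that of Mannor and Tsitsiklis [13], who treat known models over a finite horizon. They show that policies gain from observing the accumulated reward, and note that an optimal policy may give up reward when it is ahead. Our algorithm does this too. Our hardness proof adapts their 3SAT construction [13, Theorem 4].

**Risk in online learning.** Mean–variance bandits [17] penalize the empirical variance of the rewards within one run. As the authors point out, this differs from the variance of the return across runs. Other work gives order-wise tradeoffs between regret and tail risk [19], or between regret and the variability of arm counts [4]. In (1), the constant in front of $n$ in the variance determines the optimal reward, so order-wise bounds do not suffice.

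**Tools.** Our converse starts from the biased Cramér–Rao inequality, which is a classical way to study bias–variance tradeoffs [8]. The algorithm combines a one-step correction [20, Section 5.7] with the idea of steering an average reward toward a target [11]. Here the target is random, and the same actions must both earn it and collect the data that define it. The passage from a maximal subsolution to a solution is Perron's method [10].

### 1.3 Setup and Variance Budget

The state space $\mathcal S$ and action space $\mathcal A$ are finite. The reward $r:\mathcal S\times\mathcal A\to[-1,1]$ is known, and the initial state is fixed. A *learner* is any history-dependent randomized policy. It may use $\Theta$, but not the true kernel. A learner *meets the budget* $b\ge0$ if
$$\limsup_{n\to\infty}\ \sup_{P\in\Theta}\ \frac1n\operatorname{Var}_P(R_n)\le b. \tag{2}$$

**Assumption 1.** The class $\Theta$ is compact and convex. Its kernels have a common support $\mathcal T=\{(s,a,s'):P(s'|s,a)>0\}$. The graph with an edge $s\to s'$ for each $(s,a,s')\in\mathcal T$ is strongly connected.

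Examples are the tabular class of all kernels with entries at least some $p_0>0$, and mixtures of finitely many communicating kernels with the same support.

For $x\in\mathbb R^{\mathcal S\times\mathcal A}$, put
$$(B_Px)(s'):=\sum_a x(s',a)-\sum_{s,a}x(s,a)P(s'|s,a).$$
Let $\mathcal Q(P)$ be the set of probability vectors $q$ with $B_Pq=0$. These are the stationary state–action frequencies. The best and worst average rewards are [16]
$$J^+(P):=\max_{q\in\mathcal Q(P)}q\cdot r,\qquad J^-(P):=\min_{q\in\mathcal Q(P)}q\cdot r.$$

**Assumption 2.** $J^-(P)<J^+(P)$ for every $P\in\Theta$.

Both assumptions hold throughout, except in Theorem 5.1, which concerns a single known MDP.

**Notation.** Let $E$ be the linear span of $\Theta-\Theta$. Its elements are arrays $h$ on $\mathcal T$ with $\sum_{s'}h(s,a,s')=0$. Gradients, interior points and "almost everywhere" (a.e.) refer to the affine hull of $\Theta$, so gradients lie in $E$. If $\Theta$ is a single point, gradients vanish and a.e. means at that point. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|_m$ for the $L^m$ norm. Positive constants $c,C$ may change from line to line. They depend only on $\Theta$, $r$, an upper bound on $b$, and the moment order when there is one.

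## 2 The Mean–Variance Frontier

### 2.1 The Hamiltonian

An agent with state–action frequencies $q$ gathers Fisher information about $P$ at the rate
$$I_{P,q}(h,h'):=\sum_{(s,a,s')\in\mathcal T}q(s,a)\,\frac{h(s,a,s')\,h'(s,a,s')}{P(s'|s,a)},\qquad h,h'\in E.$$
For a function of $P$ with gradient $p\in E$, the corresponding Cramér–Rao bound is
$$\Psi_P(q,p):=\sup_{h\in E}\{2p\cdot h-I_{P,q}(h,h)\}\in[0,\infty].$$
It equals $p\cdot I_{P,q}^{-1}p$ when $I_{P,q}$ is invertible. The Hamiltonian is the smallest such bound among the frequencies that earn $u$:
$$H(P,u,p):=\min\{\Psi_P(q,p):\ q\in\mathcal Q(P),\ q\cdot r=u\}, \tag{3}$$
with $\min\emptyset=\infty$. This is a convex program, and $H$ is convex in $(u,p)$.

We call a Lipschitz function $g:\Theta\to\mathbb R$ **$b$-admissible** if
$$H(P,g(P),\nabla g(P))\le b\quad\text{for a.e. }P\in\Theta.$$
Such a function satisfies $J^-\le g\le J^+$. Define
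$$W_b(P):=\sup\{g(P):g\text{ is $b$-admissible}\},\qquad b_0:=\inf\{b:\text{a $b$-admissible function exists}\}.$$

### 2.2 Exact Characterization

**Theorem 2.1.** *Let $b\ge0$ and $g:\Theta\to\mathbb R$.*

*(a) There is a learner that meets the budget $b$ and has $\mathbb E_P[R_n]/n\to g(P)$ for all $P\in\Theta$ if and only if $g$ is $b$-admissible.*

*(b) If some learner meets the budget $b$, then $W_b$ is $b$-admissible, and every learner that meets the budget satisfies*
$$\limsup_{n\to\infty}\ \sup_{P\in\Theta}\Big(\frac1n\mathbb E_P[R_n]-W_b(P)\Big)\le0.$$
*Hence one learner is optimal on all models simultaneously.*

*(c) The threshold $b_0$ is finite. For $b>b_0$, the map $b\mapsto W_b(P)$ is concave, and $W_b$ is the largest Lipschitz solution of*
$$\max\big\{W(P)-J^+(P),\ \ H(P,W(P),\nabla W(P))-b\big\}=0\quad\text{for a.e. }P\in\Theta. \tag{4}$$

The "if" part of (a) is Theorem 3.2 below. The rest is proved in Appendix B.

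The mechanism is as follows. If a learner earns much more on $P$ than on a nearby model, then its return distinguishes the two models. The information it has gathered limits how well any statistic can do this, so the return must fluctuate. A variance budget is therefore a bound on how fast the reward can change across $\Theta$. Equation (4) says that at almost every model, the optimal learner either earns the unconstrained optimum or has a reward that changes as fast as the budget allows.

**Remark 2.1 (Relation to the asymptotic variance).** Suppose $E$ contains all arrays on $\mathcal T$ with zero row sums. Let $\mu$ be a deterministic policy with an irreducible chain $P_\mu$, stationary law $\pi$ and frequencies $q_\mu$. Let $V$ solve its Poisson equation. The perturbation formula of [18] gives $\nabla J_\mu\cdot h=\sum q_\mu(s,a)h(s,a,s')V(s')$. Maximizing over $h$ one row at a time yields
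$$\Psi_P(q_\mu,\nabla J_\mu)=\mathbb E_\pi[V^2]-\mathbb E_\pi[(P_\mu V)^2]=\kappa_\mu,$$
where the last equality is [1, Proposition 1.1]. So (3) extends the quantity estimated in [1] from fixed policies to learners.

**Remark 2.2 (Two extremes).** If the model is known, then $W_b=J^+$ for all $b\ge0$. The whole first-order tradeoff between mean and variance is thus caused by not knowing the model. If instead $b=0$, admissible functions are constant. Then $W_0=\min_\Theta J^+$, the worst-case optimal reward, provided $\max_\Theta J^-\le\min_\Theta J^+$.

## 3 An Optimal Learner

### 3.1 The Algorithm

The algorithm takes a $b$-admissible function $g$ as input, and the optimal learner uses $g=W_b$. Since $g$ may have kinks and may touch $J^\pm$, we first replace it by a smooth function that leaves room to explore and to steer. The following lemma is proved in Appendix A.

**Lemma 3.1.** *There are constants $\rho_0,c_0>0$ with the following property. For each $b$-admissible $g$ and each $\rho\in(0,\rho_0]$, there is a function $G$ on $\Theta$ with $|G-g|\le C\rho$ whose gradient is $(C/\rho)$-Lipschitz. Moreover, for all $P\in\Theta$ and $|v|\le\rho$, some $q\in\mathcal Q(P)$ satisfies*
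$$q\cdot r=G(P)+v,\qquad \min q\ge c_0\rho,\qquad \Psi_P(q,\nabla G(P))\le b+C\rho.$$

Time is divided into blocks of length $\ell_k:=\lceil k^{3/2}\rceil$. Let $\rho_k:=\rho_0k^{-1/4}$, and let $G_k$ be the function given by Lemma 3.1 for $\rho=\rho_k$. The variable $D_k$ records how far the return lags behind a running target.

> **Algorithm 1: Learning under a variance budget**
>
> Set $D_1=0$. For $k=1,2,\dots$:
>
> 1. **Estimate.** Let $\hat P_k$ be the Euclidean projection onto $\Theta$ of the empirical kernel of all past transitions. Unvisited rows are arbitrary probability vectors.
> 2. **Steer.** Let $v_k$ be the point of $[-\rho_k,\rho_k]$ nearest to $D_k/\ell_k$.
> 3. **Actor.** Let $q_k$ minimize $\Psi_{\hat P_k}(q,\nabla G_k(\hat P_k))$ over all $q\in\mathcal Q(\hat P_k)$ with $q\cdot r=G_k(\hat P_k)+v_k$ and $\min q\ge c_0\rho_k$. For $\ell_k$ steps, play $\mu_k(a|s)\propto q_k(s,a)$.
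> 4. **Critic.** Let $h_k\in E$ solve $I_{\hat P_k,q_k}(h_k,h)=\nabla G_k(\hat P_k)\cdot h$ for all $h\in E$. Put $z_k(s,a,s'):=h_k(s,a,s')/\hat P_k(s'|s,a)$, and update
> $$D_{k+1}=D_k+\sum_{t\in\text{block }k}\big[G_k(\hat P_k)+z_k(S_t,A_t,S_{t+1})-r(S_t,A_t)\big].$$

**The critic.** The target grows by $G_k(\hat P_k)+z_k$ per step. The term $z_k$ cancels the first-order error in $G_k(\hat P_k)$, and the variance it adds is the Cramér–Rao bound $\Psi$.

**The actor.** Among the policies that earn the target rate, the actor picks the one that is most informative about that rate. The correction $v_k$ removes the discrepancy left by the previous block. As a result, the return inherits the variance of the target, whatever the asymptotic variances of the policies $\mu_k$ may be.

### 3.2 Convergence Rates

**Theorem 3.2.** *For every $b$-admissible $g$, every $P\in\Theta$ and every $n\ge1$, Algorithm 1 satisfies*
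$$\Big|\frac1n\mathbb E_P[R_n]-g(P)\Big|\le Cn^{-1/10},\qquad \frac1n\operatorname{Var}_P(R_n)\le b+Cn^{-1/10}.$$

When the horizon is known, the constraint in (1) can be met with no slack.

**Theorem 3.3.** *Let $b>b_0$. There are constants $C_b,n_b$, depending only on $(\Theta,r,b)$, such that the following hold.*

*(a) For every $n$, any learner with $\operatorname{Var}_P(R_n)\le bn$ for all $P\in\Theta$ satisfies $\mathbb E_P[R_n]\le nW_b(P)+C_b$ for all $P\in\Theta$.*

*(b) For every $n\ge n_b$, there is a learner such that, for all $P\in\Theta$,*
$$\operatorname{Var}_P(R_n)\le bn\qquad\text{and}\qquad \mathbb E_P[R_n]\ge nW_b(P)-C_bn^{9/10}.$$

Theorem 3.3 is proved in Appendix B.

### 3.3 Proof of Theorem 3.2

We first bound the visit counts and the estimation error. We then show that the target has the right mean and variance, and finally that the return follows the target.

Fix the true kernel $P$, and put $e_k:=|\hat P_k-P|$. The policy $\mu_k$ gives every action positive probability, so its chain is irreducible. Let $\tilde q_k$ be its stationary state–action law under $P$. For $1\le j\le\ell_k$, let $N_{k,j}$ be the vector of state–action counts in the first $j$ steps of block $k$, and put $\Delta_{k,j}:=N_{k,j}-j\tilde q_k$.

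#### Step 1: Counts and Estimation Error

**Lemma 3.4.** *Entrywise, $|\tilde q_k-q_k|\le Ce_kq_k$ and $\tilde q_k\ge c\rho_k$. For every $m\ge2$,*
$$\|\Delta_{k,j}\|_m\le Ck,\qquad \|e_k\|_m\le Ck^{-9/8}.$$

*Proof.* By the Markov chain tree theorem [2], the stationary probability of a state in an irreducible chain is proportional to the sum, over spanning trees directed toward that state, of the product of the transition probabilities on the tree.

By Assumption 1, the nonzero transition probabilities of $\mu_k$ under $P$ and under $\hat P_k$ agree within a factor $1+Ce_k$. The stationary law under $\hat P_k$ is $q_k$. Hence $\tilde q_k$ and $q_k$ agree entrywise within a factor $(1+Ce_k)^{2|\mathcal S|}$, as in [14]. Since $e_k$ is bounded, the first two claims follow.

Next, condition on the history up to the start of block $k$, and write $\mu=\mu_k$. Let $f$ be the indicator of a state–action pair. Put $f_\mu(s)=\sum_a\mu(a|s)f(s,a)$ and $\bar f=\tilde q_k\cdot f$. Let $V$ solve the Poisson equation $V-P_\mu V=f_\mu-\bar f$, normalized by $\min V=0$. With $\pi$ the state marginal of $\tilde q_k$, stationarity gives
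$$\frac12\sum_{\mathcal T}\tilde q_k(s,a)P(s'|s,a)\big(V(s')-V(s)\big)^2=\sum_s\pi(s)V(s)\big(f_\mu(s)-\bar f\big)\le\max V.$$
Every edge of the connected graph has weight at least $c\rho_k$, so the left side is at least $c\rho_k(\max V)^2$. Thus $0\le V\le C/\rho_k$.

The variables $f(S_t,A_t)-\bar f+V(S_{t+1})-V(S_t)$ are martingale differences bounded by $C/\rho_k$. Azuma's inequality and telescoping give $\|\Delta_{k,j}\|_m\le C\sqrt{\ell_k}/\rho_k\le Ck$.

It remains to bound $e_k$, and we may assume $k\ge2$. Before block $k$, each pair has been visited at least
$$c\sum_{i<k}\rho_i\ell_i-\sum_{i<k}|\Delta_{i,\ell_i}|$$
times. The first term is at least $2n_k$ for some $n_k=ck^{9/4}$. The second has every $L^m$ norm at most $Ck^2$. So the probability that some pair has fewer than $n_k$ visits decays faster than every power of $k$.

Realize the successive transitions out of each pair as an i.i.d. sequence. Its running empirical distributions form a reverse martingale. By Doob's inequality, their largest error over all sample sizes $i\ge n_k$ has $L^m$ norm at most $Cn_k^{-1/2}$. Projection onto $\Theta$ does not increase the distance to $P$, and $e_k$ is always bounded. This proves the last claim. ∎

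#### Step 2: Mean and Variance of the Target

By Lemma 3.1 and the definition of $h_k$,
$$\sum_{\mathcal T}q_k(s,a)\hat P_k(s'|s,a)z_k(s,a,s')^2=I_{\hat P_k,q_k}(h_k,h_k)\le b+C\rho_k. \tag{5}$$
In particular, $|z_k|\le C\rho_k^{-1/2}$.

Put $\bar z_k(s,a):=\sum_{s'}P(s'|s,a)z_k(s,a,s')$. The rows of $h_k$ sum to zero, so $P$ may be replaced by $P-\hat P_k$ in this sum. Since $P-\hat P_k\in E$, we obtain
$$|\bar z_k|\le C\rho_k^{-1/2}e_k,\qquad q_k\cdot\bar z_k=I_{\hat P_k,q_k}(h_k,P-\hat P_k)=\nabla G_k(\hat P_k)\cdot(P-\hat P_k). \tag{6}$$

Let $Z_{k,j}$ be the sum of $z_k(S_t,A_t,S_{t+1})$ over the first $j$ steps of block $k$. Then $M_{k,j}:=Z_{k,j}-N_{k,j}\cdot\bar z_k$ is a sum of martingale differences. By (6), the increment of the target is
$$jG_k(\hat P_k)+Z_{k,j}=jG_k(P)+M_{k,j}+U_{k,j}, \tag{7}$$
where
$$U_{k,j}=j\big[G_k(\hat P_k)+\nabla G_k(\hat P_k)\cdot(P-\hat P_k)-G_k(P)\big]+j(\tilde q_k-q_k)\cdot\bar z_k+\Delta_{k,j}\cdot\bar z_k.$$
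Lemmas 3.1 and 3.4 give
$$|U_{k,j}|\le C\ell_ke_k^2/\rho_k+C\rho_k^{-1/2}e_k|\Delta_{k,j}|.$$
By Hölder's inequality,
$$\|U_{k,j}\|_2\le Ck^{3/2-9/4+1/4}+Ck^{1/8-9/8+1}\le C. \tag{8}$$

Now put $\sigma_k(s,a):=\sum_{s'}P(s'|s,a)z_k(s,a,s')^2$, which is at most $C/\rho_k$. From (5) and Lemma 3.4, $\tilde q_k\cdot\sigma_k\le(1+Ce_k)(b+C\rho_k)$. Therefore
$$\mathbb E[M_{k,j}^2]\le\mathbb E[N_{k,j}\cdot\sigma_k]=j\,\mathbb E[\tilde q_k\cdot\sigma_k]+\mathbb E[\Delta_{k,j}\cdot\sigma_k]\le jb+Ck^{5/4}. \tag{9}$$
Azuma's inequality and (6) also give
$$\|Z_{k,j}\|_m\le C\rho_k^{-1/2}\big(\sqrt{\ell_k}+\ell_k\|e_k\|_m\big)\le Ck. \tag{10}$$

#### Step 3: The Return Follows the Target

Let $D_{k,j}$ be the target minus the return after $j$ steps of block $k$, so that $D_{k+1}=D_{k,\ell_k}$. Since $q_k\cdot r=G_k(\hat P_k)+v_k$,
$$D_{k,j}=D_k-jv_k+\xi_{k,j},\qquad \xi_{k,j}:=Z_{k,j}-j(\tilde q_k-q_k)\cdot r-\Delta_{k,j}\cdot r.$$
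By Lemma 3.4 and (10), $\|\xi_{k,j}\|_m\le Ck$.

Put $x_k:=|D_k-\ell_kv_k|=(|D_k|-\rho_k\ell_k)_+$. Then $x_1=0$ and $|D_{k+1}|\le x_k+|\xi_{k,\ell_k}|$. Hence
$$x_{k+1}\le x_k+\big(|\xi_{k,\ell_k}|-\rho_{k+1}\ell_{k+1}\big)_+.$$
For $y\ge0$ and $a>0$ we have $(y-a)_+\le y^{10}/a^9$. So the last term has $L^2$ norm at most $Ck^{10}k^{-45/4}=Ck^{-5/4}$, which is summable. It follows that $\|x_k\|_2\le C$ and $\|D_k\|_2\le Ck$. Since $|D_k-jv_k|\le|D_k|$,
$$\|D_{k,j}\|_2\le Ck. \tag{11}$$

Finally, write $n=j_1+\dots+j_K$, where $j_k=\ell_k$ for $k<K$ and $1\le j_K\le\ell_K$. Then $K\le Cn^{2/5}$. By (7), (8) and (11),
$$R_n=\sum_{k\le K}j_kG_k(P)+\sum_{k\le K}M_{k,j_k}+\zeta_n,\qquad \|\zeta_n\|_2\le Cn^{2/5}.$$
The first sum is deterministic. It differs from $ng(P)$ by at most $C\sum_{k\le K}\ell_k\rho_k\le Cn^{9/10}$. The second sum has mean zero. By orthogonality and (9), its variance is at most $bn+Cn^{9/10}$. This proves the bound on the mean, and
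$$\operatorname{Var}_P(R_n)\le\Big(\sqrt{bn+Cn^{9/10}}+Cn^{2/5}\Big)^2\le bn+Cn^{9/10}.\qquad∎$$

## 4 Applications to Exogenous Randomness

In portfolio and inventory problems, the unknown part of the dynamics often describes an input, such as prices or demand, that is observed and is unaffected by the actions. Then $I_{P,q}=I_P$ does not depend on $q\in\mathcal Q(P)$. Let $d_{\rm FR}(P,P')$ be the Fisher–Rao distance: the infimum of $\int\sqrt{I_\gamma(\dot\gamma,\dot\gamma)}$ over piecewise smooth curves $\gamma$ in $\Theta$ from $P$ to $P'$.

**Corollary 4.1.** *Suppose that $I_{P,q}$ does not depend on $q\in\mathcal Q(P)$, and that $\max_\Theta J^-\le\min_\Theta J^+$. Then for every $b\ge0$,*
$$W_b(P)=\min_{P'\in\Theta}\big\{J^+(P')+\sqrt b\;d_{\rm FR}(P,P')\big\}. \tag{12}$$

*Proof.* The form $I_P$ is positive definite and continuous in $P$, as one sees from the frequencies of the uniform policy. For $J^-(P)\le u\le J^+(P)$ we have $H(P,u,p)=p\cdot I_P^{-1}p$.

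Hence a function between $J^-$ and $J^+$ is $b$-admissible if and only if it is $\sqrt b$-Lipschitz for $d_{\rm FR}$. For the "if" direction, differentiate along lines. For the converse, integrate the gradient bound of Lemma A.2(b) along curves and let $\rho\to0$.

The right side of (12) is the largest $\sqrt b$-Lipschitz function below $J^+$. It is at least $\min_\Theta J^+$, so it lies above $J^-$. ∎

**Example (An unknown asset).** An asset has i.i.d. returns $X_t=\pm1$ with unknown mean $\theta\in[0,4/5]$. In each period the investor holds a position in $\{0,\frac12,1\}$ or forfeits one unit. The state records the last action and the last return, and the reward is the resulting payoff.

Here $J^+=\theta$, $J^-=-1$ and $d_{\rm FR}(\theta,\theta')=|\arcsin\theta-\arcsin\theta'|$. For $b\le9/25$, the function $\theta'-\sqrt b\arcsin\theta'$ is nondecreasing. So the minimum in (12) is attained at $\theta'=0$, and
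$$W_b(\theta)=\sqrt b\,\arcsin\theta.$$
For comparison, a constant position with variance $b$ earns $\sqrt b\,\theta/\sqrt{1-\theta^2}$. Learning replaces the Sharpe ratio by the Fisher–Rao distance to the model in which no profit is possible.

Take $b=4/25$ and $\theta=3/5$. The constant position $\frac12$ has $\kappa_\mu=b$ and earns $0.3$, while $W_b(3/5)<0.26$. By Theorem 2.1(b), every learner whose average reward converges to that of the best feasible stationary policy violates (2). This includes any actor-critic method with that convergence property.

## 5 Stationary Policies and Pointwise Constraints

The question in [1] can be read in two other ways. The first asks only for the best stationary policy with $\kappa_\mu\le b$, and ignores the risk incurred while learning it. This is intractable even when the model is known.

**Theorem 5.1.** *Consider MDPs with known rational transition probabilities, at most three actions per state, and rewards in $\{0,\frac12,1\}$. Suppose there is a state $o$ with $P_\mu^2(s,o)\ge\frac14$ for all states $s$ and all stationary policies $\mu$. It is NP-hard to distinguish the following cases:*

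*(a) some deterministic stationary policy has $J_\mu=\frac12$ and $\kappa_\mu=0$;*

*(b) every stationary policy, randomized or not, has $J_\mu\le100\,\kappa_\mu$.*

The proof is in Appendix C. The constrained optimum is at least $\frac12$ in case (a) and at most $100b$ in case (b). So it is NP-hard to approximate within any constant factor, even if the budget may be exceeded by a constant factor. In particular, no actor-critic method over stationary policies has a polynomial-time global guarantee unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

The second reading allows general learners, but takes the limit in (2) separately for each model. Then the constraint has almost no force.

**Proposition 5.2.** *For every $\varepsilon>0$ there is a learner such that, for every $P\in\Theta$,*
$$\lim_n\frac1n\mathbb E_P[R_n]\ge J^+(P)-\varepsilon\qquad\text{and}\qquad\lim_n\frac1n\operatorname{Var}_P(R_n)=0.$$

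This is also proved in Appendix C. The learner steers toward a rounded value of $J^+$, and needs only a projection and two linear programs per block. As with Hodges' superefficient estimator, the convergence need not be uniform in $P$. By Theorem 2.1(b), a learner that beats $W_b$ on even one model exceeds the budget, at infinitely many horizons, on some model of the class. This is why a finite sample guarantee calls for the supremum in (2).

## 6 Conclusions and Future Work

The best average reward under a variance budget is the maximal solution of the eikonal equation (4). One learner attains it on every model, by tracking an efficient estimate of that solution. Three questions remain.

- **Rates.** We do not expect the exponent $1/10$ to be sharp, and we have not tracked how the constants depend on the size of the MDP.
- **Computation.** Given the functions $G_k$, each block requires only convex optimization. Computing $W_b$ is an offline problem in dimension $\dim E$. We make no claim that it is efficient in high dimension.
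- **Larger classes.** Without a common support, the Fisher information is unbounded. Without Assumption 2, steering is impossible at some models. It would be useful to know whether (4) still holds in these cases.

## Appendix A. Stability and Smoothing of Admissible Functions

By compactness, all kernels in $\Theta$ are bounded below on $\mathcal T$. The function $\Psi_P$ is a supremum of linear functions of $(q,p)$, so it is convex and lower semicontinuous. It is homogeneous of degree two in $p$. For probability vectors $q,q'$ and $\lambda>0$,
$$c|p|^2\le\Psi_P(q,p)\le\frac{|p|^2}{\min q},\qquad\quad I_{P,q}\ge\frac{I_{P',q'}}{\lambda}\ \Longrightarrow\ \Psi_P(q,p)\le\lambda\Psi_{P'}(q',p). \tag{13}$$

We work with the relaxed constraint sets
$$\mathcal K_P(\beta,\eta):=\{(u,p):\ \text{some }q\in\mathcal Q(P)\text{ has }|q\cdot r-u|\le\eta\text{ and }\Psi_P(q,p)\le\beta\}.$$
They are convex, and $H(P,u,p)\le b$ means $(u,p)\in\mathcal K_P(b,0)$. Since $\mathcal Q(P)$ is compact, for fixed $P$ the relation $(u,p)\in\mathcal K_P(\beta,\eta)$ is preserved under limits of $(u,p,\beta,\eta)$.

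**Lemma A.1.**

*(a) If $x$ is a probability vector with $|B_Px|\le\eta$, then some $q\in\mathcal Q(P)$ satisfies $q\ge x/(1+C\eta)$ and $|q-x|\le C\eta$.*

*(b) If $|P-P'|\le\varepsilon$, then $\mathcal K_{P'}(\beta,\eta)\subseteq\mathcal K_P((1+C\varepsilon)\beta,\eta+C\varepsilon)$. The functions $J^\pm$ are Lipschitz.*

*(c) If $\varepsilon>0$ and $J^-(P)+\varepsilon\le u\le J^+(P)-\varepsilon$, then some $q\in\mathcal Q(P)$ has $q\cdot r=u$ and $\min q\ge c\varepsilon$.*

*Proof.* Let $P^\circ$ be the chain of the uniform policy, and let $q^\circ\in\mathcal Q(P)$ be its frequencies. The chain is irreducible, so $\min q^\circ\ge c$ by compactness.

(a) For $y(s,a)=\nu(s)/|\mathcal A|$ we have $B_Py=\nu-\nu P^\circ$. The map $\nu\mapsto\nu-\nu P^\circ$ is a bijection of the zero-sum vectors, and its inverse is bounded uniformly in $P$. Since $B_Px$ has zero sum, there is $y$ with $B_Py=-B_Px$ and $|y|\le C\eta$. Adding $C\eta q^\circ$ makes $y$ nonnegative and preserves both properties. Take $q=(x+y)/(1+\sum y)$.

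(b) Any $x\in\mathcal Q(P')$ has $|B_Px|\le C\varepsilon$. Apply (a) and (13).

(c) Necessarily $\varepsilon\le1$. Put $t=\varepsilon/4$. The number $u'=(u-t\,q^\circ\cdot r)/(1-t)$ is within $2t/(1-t)\le\varepsilon$ of $u$. So $u'=q'\cdot r$ for some $q'\in\mathcal Q(P)$. Take $q=(1-t)q'+tq^\circ$. ∎

Fix a smooth probability density $\varphi$ with compact support in the interior of $\Theta$. For Lipschitz $g$ and $0<\rho\le\frac12$, define
$$g_\rho(P):=\int g\big((1-\rho)P+\rho Y\big)\varphi(Y)\,dY.$$
If $\Theta$ is a single point, put $g_\rho=g$. Differentiating and then integrating by parts gives
$$\nabla g_\rho(P)=(1-\rho)\int\nabla g\big((1-\rho)P+\rho Y\big)\varphi(Y)\,dY=-\frac{1-\rho}{\rho}\int g\big((1-\rho)P+\rho Y\big)\nabla\varphi(Y)\,dY. \tag{14}$$

**Lemma A.2.** *Let $g$ and $g^{(j)}$ be Lipschitz functions on $\Theta$.*

*(a) If $g$ is $L$-Lipschitz, then $|g_\rho-g|\le CL\rho$, $|\nabla g_\rho|\le L$, and $\nabla g_\rho$ is $(CL/\rho)$-Lipschitz.*

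*(b) If $(g,\nabla g)(P)\in\mathcal K_P(\beta,\eta)$ a.e., then $g$ is $C\sqrt\beta$-Lipschitz, and for every $P$,*
$$(g_\rho,\nabla g_\rho)(P)\in\mathcal K_P((1+C\rho)\beta,\eta+C\rho).$$

*(c) Suppose $(g^{(j)},\nabla g^{(j)})(P)\in\mathcal K_P(\beta_j,\eta_j)$ a.e., where $\limsup\beta_j\le b$ and $\eta_j\to0$. Then any uniform limit of the $g^{(j)}$ is $b$-admissible.*

*Proof.* Part (a) follows from the definition of $g_\rho$ and (14).

(b) The Lipschitz bound follows from (13) and the convexity of $\Theta$. By Lemma A.1(b), for a.e. $Y$ the pair $(g,\nabla g)((1-\rho)P+\rho Y)$ lies in $\mathcal K_P((1+C\rho)\beta,\eta+C\rho)$. This set is closed and convex, so it contains the average over $Y$. Multiplying the gradient by $1-\rho$ does not increase $\Psi$.

(c) By (b), the limit $g$ is Lipschitz. For fixed $\rho$, the last expression in (14) shows that $\nabla g^{(j)}_\rho\to\nabla g_\rho$. Hence $(g_\rho,\nabla g_\rho)(P)\in\mathcal K_P((1+C\rho)b,C\rho)$ for all $P$.

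At an interior point where $g$ is differentiable, insert its first-order expansion into the last integral in (14). This gives $\nabla g_\rho(P)\to\nabla g(P)$ as $\rho\to0$, and so $(g,\nabla g)(P)\in\mathcal K_P(b,0)$. By Rademacher's theorem [5], this holds a.e. ∎

**Lemma A.3.** *Let $(u,p)\in\mathcal K_P(\beta,\eta)$, $\lambda\in(0,1]$ and $\varepsilon>0$, with $2\eta\le\lambda\varepsilon$. Let $J^-(P)+2\varepsilon\le w\le J^+(P)-2\varepsilon$. Then for all $|v|\le\eta$ and $p'\in E$, some $q\in\mathcal Q(P)$ satisfies*
$$q\cdot r=(1-\lambda)u+\lambda w+v,\qquad\min q\ge c\lambda\varepsilon,\qquad\Psi_P\big(q,(1-\lambda)p+\lambda p'\big)\le\beta+\frac{C\lambda|p'|^2}{\varepsilon}.$$

*Proof.* Let $q_1$ witness $(u,p)\in\mathcal K_P(\beta,\eta)$. The number
$$w':=w+\frac{v+(1-\lambda)(u-q_1\cdot r)}{\lambda}$$
is within $2\eta/\lambda\le\varepsilon$ of $w$. By Lemma A.1(c), there is $q_2\in\mathcal Q(P)$ with $q_2\cdot r=w'$ and $\min q_2\ge c\varepsilon$. Take $q=(1-\lambda)q_1+\lambda q_2$, and use the convexity of $\Psi_P$ together with (13). ∎

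By Assumption 2 and compactness, we can fix $\delta>0$ with $J^+-J^-\ge6\delta$ on $\Theta$. Smoothing $(J^++J^-)/2$ gives a fixed function $\omega$, with a bounded Lipschitz gradient, such that
$$J^-+2\delta\le\omega\le J^+-2\delta.$$

**Proof of Lemma 3.1.** By Lemma A.2(b), $(g_\rho,\nabla g_\rho)(P)\in\mathcal K_P(b+C\rho,C_1\rho)$ for all $P$, with a constant $C_1\ge1$. Put
$$\lambda:=2C_1\rho/\delta,\qquad G:=(1-\lambda)g_\rho+\lambda\omega,\qquad \rho_0:=\delta/(2C_1).$$
Then $\lambda\le1$ for $\rho\le\rho_0$. Lemma A.2(a) gives the bounds on $G-g$ and on the Lipschitz constant of $\nabla G$. The remaining claim is Lemma A.3 with $\eta=C_1\rho$, $\varepsilon=\delta$, $w=\omega(P)$ and $p'=\nabla\omega(P)$. ∎

## Appendix B. Proofs of Theorems 2.1 and 3.3

### B.1 An Information Inequality for Learners

**Lemma B.1.** *For any learner and any $n$, the function $J_n(P):=\mathbb E_P[R_n]/n$ is a polynomial in $P$. At every interior point,*
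$$(J_n,\nabla J_n)(P)\in\mathcal K_P\Big(\big(1+\tfrac Cn\big)\frac{\operatorname{Var}_P(R_n)}n,\ \frac Cn\Big).$$

*Proof.* The probability of a trajectory is $\prod_{t<n}P(S_{t+1}|S_t,A_t)$ times a factor that does not depend on $P$. So $J_n$ is a polynomial, and for $h\in E$,
$$n\,\nabla J_n(P)\cdot h=\mathbb E_P[R_nL],\qquad L:=\sum_{t<n}\frac{h(S_t,A_t,S_{t+1})}{P(S_{t+1}|S_t,A_t)}.$$
Let $x(s,a):=\frac1n\sum_{t<n}\mathbb P_P(S_t=s,A_t=a)$. The summands of $L$ are martingale differences, so $\mathbb E_PL=0$ and $\mathbb E_PL^2=nI_{P,x}(h,h)$. Therefore
$$0\le\mathbb E_P\big[(R_n-\mathbb E_PR_n-L)^2\big]=\operatorname{Var}_P(R_n)-2n\,\nabla J_n\cdot h+nI_{P,x}(h,h).$$
Taking the supremum over $h$ gives $\Psi_P(x,\nabla J_n)\le\operatorname{Var}_P(R_n)/n$.

We also have $x\cdot r=J_n(P)$ and
$$(B_Px)(s)=\frac{\mathbb P_P(S_0=s)-\mathbb P_P(S_n=s)}n.$$
Lemma A.1(a) and (13) complete the proof. ∎

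### B.2 Proof of Theorem 2.1

**Parts (a) and (b).** Suppose a learner meets the budget $b$. By Lemmas B.1 and A.2(b), the functions $J_n$ are bounded and have a common Lipschitz constant. So every subsequence has a further subsequence that converges uniformly. By Lemma A.2(c), its limit is $b$-admissible, and hence at most $W_b$. This proves the "only if" part of (a) and the inequality in (b). It also shows that a $b$-admissible function exists. The "if" part of (a) is Theorem 3.2.

It remains to show that $W_b$ is $b$-admissible whenever some function is. At a.e. point, the maximum of two Lipschitz functions has the value and the gradient of one of them [5]. So the admissible family is closed under finite maxima.

Choose a sequence that is dense in this family for the uniform norm. Its running maxima are admissible, have a common Lipschitz constant, and increase to $W_b$. They therefore converge uniformly, and $W_b$ is admissible by Lemma A.2(c).

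**Part (c).** By Lemma A.1(c) and (13), $\omega$ is admissible for some finite budget. So $b_0<\infty$.

Since $H$ is convex in $(u,p)$, a convex combination of admissible functions is admissible for the same combination of their budgets. This proves concavity. Now let $b>b_0$. Mix a function that is admissible for a smaller budget with $\omega$, putting a small weight on $\omega$. The result is $b$-admissible, so $W_b>J^-$ everywhere.

Every Lipschitz solution of (4) is $b$-admissible, and hence at most $W_b$. For $W_b$ itself, both terms in (4) are a.e. nonpositive. Suppose that both are negative at an interior point $P_0$ where $W_b$ is differentiable, and put $(u_0,p_0):=(W_b,\nabla W_b)(P_0)$. Then $\beta:=H(P_0,u_0,p_0)<b$. Moreover, there is $\varepsilon>0$ such that $J^-(P)+2\varepsilon\le u_0\le J^+(P)-2\varepsilon$ for all $P$ near $P_0$.

We claim that $H\le b$ on a neighborhood of $(P_0,u_0,p_0)$. Fix $\lambda\in(0,1]$. For $P$ close enough to $P_0$, Lemma A.1(b) gives
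$$(u_0,p_0)\in\mathcal K_P\big((\beta+b)/2,\ \lambda\varepsilon/2\big).$$
Apply Lemma A.3 with $w=u_0$. For all $|v|\le\lambda\varepsilon/2$ and $|p'-p_0|\le1$, it yields
$$H\big(P,\ u_0+v,\ p_0+\lambda(p'-p_0)\big)\le\frac{\beta+b}2+\frac{C\lambda(|p_0|+1)^2}\varepsilon.$$
The right side is at most $b$ when $\lambda$ is small, which proves the claim.

On the ball $|P-P_0|\le\tau$, consider
$$\phi(P):=u_0+p_0\cdot(P-P_0)+\alpha\big(\tau/2-|P-P_0|\big).$$
Choose $\alpha>0$ small, and then $\tau>0$ small. By the claim, $H(P,\phi,\nabla\phi)\le b$ a.e. in the ball. By differentiability at $P_0$, we have $\phi<W_b$ on the boundary of the ball. So the function equal to $\max\{W_b,\phi\}$ in the ball and to $W_b$ outside it is Lipschitz and $b$-admissible. It exceeds $W_b$ at $P_0$, a contradiction. Thus $W_b$ solves (4). ∎

### B.3 Proof of Theorem 3.3

On $(b_0,\infty)$, the map $\beta\mapsto W_\beta(P)$ is concave, nondecreasing and bounded by $1$ in absolute value. It is therefore $4/(b-b_0)$-Lipschitz on $[(b+b_0)/2,\infty)$, for every $P$.

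(a) We may assume that $n$ is large, since $C_b$ absorbs the remaining values. By Lemma B.1, $(J_n,\nabla J_n)(P)\in\mathcal K_P(b+C/n,C/n)$ at every interior point. Apply Lemma A.3 with $\varepsilon=\delta$, $v=0$, $w=\omega(P)$, $p'=\nabla\omega(P)$, and $\lambda=C'/n$ for a large enough constant $C'$. It shows that $(1-\lambda)J_n+\lambda\omega$ is $(b+C/n)$-admissible. Hence
$$J_n\le W_{b+C/n}+2\lambda\le W_b+C_b/n.$$

(b) Let $C$ be the constant of Theorem 3.2, valid for all budgets up to $b$. Run Algorithm 1 with $g=W_{b'}$, where $b'=b-Cn^{-1/10}$. For large $n$ we have $b'\ge(b+b_0)/2$. Theorem 3.2 then gives $\operatorname{Var}_P(R_n)\le bn$ and
$$J_n\ge W_{b'}-Cn^{-1/10}\ge W_b-C_bn^{-1/10}.\qquad∎$$

## Appendix C. Proofs for Results in Section 5

### C.1 Proof of Theorem 5.1

By Håstad's theorem [7], it is NP-hard to distinguish satisfiable 3CNF formulas from those in which every assignment violates at least a fraction $1/9$ of the clauses. Encode truth values as $\pm1$. A literal is then a pair $(i,\sigma)$, and it is true when variable $i$ equals $\sigma$.

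We first build an MDP with rewards in $\{-1,0,1\}$. It has a hub $o$, one state for each clause, one for each variable, and two reference states $y_{+1}$ and $y_{-1}$.

- At $o$, the action *rest* pays $-1$ and stays at $o$. The action *play* pays $0$. It stays at $o$ with probability $\frac12$, and otherwise moves to a uniformly random clause.
- At a clause, an action is one of its literals $(i,\sigma)$. It pays $-\sigma$ and moves to variable $i$ or to $y_\sigma$, each with probability $\frac12$.
- At a variable, an action is a value $\sigma'=\pm1$. It pays $\sigma'$ and moves to $o$.
- The state $y_\sigma$ pays $\sigma$ and moves to $o$.

For every $s$ and $\mu$ we have $P_\mu^2(s,o)\ge\frac14$. Let $Y$ and $T$ be the reward and the length of a cycle between successive visits to $o$. The regenerative formulas [3, Section VI.3] give
$$J=\frac{\mathbb EY}{\mathbb ET},\qquad\kappa=\frac{\mathbb E(Y-JT)^2}{\mathbb ET}.$$

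Suppose the formula is satisfiable. Always play, follow a satisfying assignment at the variables, and choose a true literal at each clause. Then $Y=0$ surely, so $J=\kappa=0$.

Now suppose every assignment violates at least a fraction $1/9$ of the clauses, and fix a stationary policy. Let $p$ be its probability of playing. Let $f$ be the probability that $\sigma'\ne\sigma$, when the policy selects a literal $(i,\sigma)$ at a uniformly random clause and then selects $\sigma'$ at variable $i$. Drawing the values of all variables in advance shows that $f\ge1/9$.

We have $\mathbb ET=1+p\le2$. The event $\{Y=0,T=3\}$ has probability at least $p/4$, and the event $\{|Y|=2,T=3\}$ has probability $pf/4$. With $x=3|J|$,
$$\mathbb E(Y-JT)^2\ge\frac p4\big(x^2+f(2-x)^2\big)\ge\frac{pf}{1+f}\ge\frac p{10}.$$
Thus $\kappa\ge p/20$. Also $\mathbb EY\le-(1-p)+p/2$, so
$$J+1=\frac{\mathbb EY+\mathbb ET}{\mathbb ET}\le\frac{5p}2\le50\kappa.$$

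Finally, replace $r$ by $(1+r)/2$. This maps $(J,\kappa)$ to $((1+J)/2,\kappa/4)$ and gives the two cases of the theorem. ∎

### C.2 Proof of Proposition 5.2

We may assume $\varepsilon\le\delta$. Recall that $\rho_0\le\delta$. Let $u_k$ be the largest multiple of $\varepsilon$ that is at most $J^+(\hat P_k)-2\rho_k$. Run Algorithm 1 with $G_k\equiv u_k$, so that $z_k=0$. Since
$$J^-(\hat P_k)+\rho_k\le u_k+v_k\le J^+(\hat P_k)-\rho_k,$$
Lemma A.1(c) shows that the actor's program is feasible, after decreasing $c_0$ if necessary.

The proofs of Lemma 3.4 and of (11) use only the constraints of that program and the bound (10), which is now trivial. Hence, in the notation of Section 3.3,
$$\Big\|R_n-\sum_{k\le K}j_ku_k\Big\|_2\le Cn^{2/5}.$$

Fix $P$, and let $u$ be the largest multiple of $\varepsilon$ strictly below $J^+(P)$. Then $u\ge J^+(P)-\varepsilon$. For all large $k$ we have $3\rho_k\le J^+(P)-u$. For such $k$, $u_k=u$ whenever $|J^+(\hat P_k)-J^+(P)|\le\rho_k$.

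By Lemmas A.1(b) and 3.4, the probability that this last condition fails decays faster than every power of $k$. Therefore $\sum_k\ell_k\|u_k-u\|_2<\infty$, and $\|R_n-nu\|_2=O(n^{2/5})$, with a constant that depends on $P$. Both limits follow. ∎
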